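\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Nonequilibrium relaxation of the loop algorithm at quantum phase
transitions:\\ Rigorous power-law bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonequilibrium relaxation (NER) analysis with cluster-update quantum Monte
Carlo rests on a numerical observation: starting from isolated dimers, the
N\'eel order grows on a size-independent time scale, apparently as a stretched
exponential. We derive two rigorous bounds on this process. The first concerns
the continuous-time loop algorithm for any $S=1/2$ Heisenberg antiferromagnet
with bounded nearest-neighbor couplings on a hypercubic lattice. The
space-time averaged N\'eel order is bounded below by the equilibrium response
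to a staggered field, except during a number of sweeps that does not grow with
the size or the inverse temperature. It therefore grows at least as a power of
time in the N\'eel phase and, given the accepted static exponents, at the
N\'eel-dimer critical point. The second bound shows that stretched-exponential
scaling is not a general property of the loop algorithm. In a dimerized chain
of length $L$ with discrete imaginary time, the critical point and a nearby
gapped coupling cannot both be equilibrated from a common initial state in
fewer than $L^{1-o(1)}$ sweeps.
\end{abstract}

\maketitle

{\it Introduction}.
Quantum Monte Carlo (QMC) simulations of unfrustrated magnets sample world
lines in space and imaginary time. The loop algorithm~\cite{Evertz93} updates
them by flipping closed loops, much as the Swendsen-Wang algorithm~\cite{SW}
flips clusters of classical spins. It can be run directly in continuous
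time~\cite{Beard96}.

The nonequilibrium relaxation (NER) method~\cite{NERrev} extracts equilibrium
information from the early part of such a run. Nonomura and Tomita observed
stretched-exponential critical relaxation in classical cluster
algorithms~\cite{Nonomura14,Nonomura16} and gave a phenomenological account of
it~\cite{Tomita18}. They then studied the loop algorithm at the N\'eel-dimer
transition of the columnar-dimerized square lattice~\cite{NT}. Starting from
isolated dimers, their data for linear sizes $L\le160$ followed
\begin{equation}
\label{se}
\langle|m_{\rm N}(t)|\rangle\sim L^{-d/2}\exp(c_m t^{\sigma}),
\qquad \sigma=0.502(9),
\end{equation}
until saturation after about $(\ln L)^{1/\sigma}$ sweeps. They concluded that
the stretched-exponential law carries over to quantum phase transitions. In
their later off-critical scaling scheme~\cite{NT20}, the correlation length
takes the place of $L$. Other simulations of classical cluster dynamics favor
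a positive dynamical exponent~\cite{Liu14}.

Existing theorems do not cover this regime. The Li-Sokal
bound~\cite{LiSokal} concerns autocorrelations in equilibrium. Rapid mixing of
a loop-representation QMC is known on star-like graphs~\cite{Takahashi24}.
Recent advances in approximate counting~\cite{OpenAI26,ChenLiu26} give a
polynomial-time algorithm for the ground-state energy of bipartite
antiferromagnets~\cite{ChenLiu26}, by a different Markov chain. These running
times grow with the volume, whereas NER lets the volume diverge first. They do
not exclude that a run stalls in a disordered state and so indicates the wrong
phase.

In the present article we prove that this cannot happen. For the model,
algorithm and initial state of Ref.~\cite{NT}, and for arbitrary bounded
couplings in any dimension, we obtain a size-independent power-law lower bound
on the growth of order. We also show that equilibration within a power of
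$\ln L$ sweeps fails near a quantum critical point with a small
correlation-length exponent. No simulation data are used.

\smallskip
\par
{\it Model and method}.
We consider
\begin{equation}
{\cal H}=\sum_{\langle ij\rangle}J_{ij}\,\vec S_i\cdot\vec S_j,
\qquad S=1/2,\quad 0\le J_{ij}\le K,
\end{equation}
on a $d$-dimensional torus of even side $L\ge4$, at inverse temperature
$\beta\ge1$. We write $N=L^d$, $V=\beta N$ and $D=d+1$. The columnar model has
$d=2$, with $J_{ij}=(1+\delta)J$ on the dimers and $J_{ij}=J$ on the other
bonds. Constants $C$ may change from line to line. In Theorem 1 and its proof
they depend only on $d$ and $K$.

Let $s_i(\tau)=2(-1)^iS_i^z(\tau)=\pm1$. A gate is a point on a bond at some
imaginary time. It joins the two world lines just below it, and also the two
just above it. A set $\omega$ of gates thus cuts space-time into $k(\omega)$
loops $\gamma$, with imaginary-time lengths $\ell_\gamma$. Let ${\cal P}$ be
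the Poisson process of gates with rates $J_{ij}/2$. The equilibrium measure
is~\cite{AN94}
\begin{equation}
\pi(d\omega,s)\propto{\cal P}(d\omega)\,
{\bf 1}[s\ \text{is constant on each loop}].
\end{equation}

A sweep $s_{t-1}\to\omega_t\to s_t$ samples the two conditional laws of $\pi$
in turn. Gates at which the spins jump, called kinks, are kept. New gates are
proposed from ${\cal P}$ and accepted where $s_i=s_j$. Every loop then
receives an independent random sign. We denote the law of $(\omega_t,s_t)$ by
$\mu_t$.

We assume that $s_0$ has relative entropy at most $KV$ with respect to $\pi$,
and that the one- and two-point densities of its kinks are at most $K$. After
$K$ is enlarged, this covers all classical initial states. It also covers the
isolated dimer state of Ref.~\cite{NT}, whose kinks form on each dimer a
Poisson process conditioned to be even. The entropy bound follows in both
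cases from $k(\omega)\le N+|\omega|$.

We measure the N\'eel order averaged over imaginary time,
\begin{equation}
\bar m_{\rm N}=\frac{M}{2V},\qquad
M=\sum_i\int_0^\beta s_i(\tau)\,d\tau=\sum_\gamma\pm\ell_\gamma .
\end{equation}
Put $X=\sum_\gamma\ell_\gamma^2$. Given $\omega$, the second moment of $M$ is
$X$ and the fourth is at most $3X^2$. H\"older's inequality then gives
\begin{equation}
\label{khin}
\langle|M|\rangle_t\ge\langle\sqrt X\rangle_t/\sqrt3 .
\end{equation}
The run takes place in zero field. We compare it with the equilibrium
free-energy gain per site in a staggered field,
\begin{equation}
\psi(h)=V^{-1}\ln\langle e^{hM}\rangle_\pi,\qquad 0\le\psi(h)\le h .
\end{equation}

Two properties of the dynamics will be needed. First, a gate of $\omega_t$
becomes a kink with conditional probability at most $1/2$. The suprema
$\rho_1,\rho_2$ of the one- and two-point gate densities therefore obey
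\begin{align*}
\rho_1(t+1)&\le\rho_1(t)/2+K,\\
\rho_2(t+1)&\le\rho_2(t)/2+K\rho_1(t)+K^2,
\end{align*}
so that
\begin{equation}
\label{reg}
\rho_1(t),\ \rho_2(t)\le C\qquad\text{for all }t\ge1 .
\end{equation}

Second, we follow the relative entropy, as in Holley's free-energy
method~\cite{Holley71}. Write $\KL(\cdot)$ for the relative entropy of the law
of a variable with respect to its equilibrium law. Data processing and the
chain rule give
$\KL(s_{t-1})\ge\KL(\omega_t)=\KL(\omega_t,s_t)=\KL(s_t)+e_t$, where
\begin{equation}
\label{prod}
e_t=\big\langle\KL\big(\mu_t(\omega|s)\,\|\,\pi(\omega|s)\big)\big\rangle_t .
\end{equation}
Hence $\sum_{t\ge1}e_t\le KV$. We will show that a state with too little order
has $e_t/V$ bounded away from zero.

\smallskip
\par
{\it Analytical results}.
Our main result is the following inequality.

\smallskip
{\bf Theorem 1.} {\it There is a constant $C$ with the following property.
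Let $0<h\le1$ and $V\psi(h)\ge C$. Then}
\begin{equation}
\label{main}
\langle|\bar m_{\rm N}|\rangle_t>\frac{1}{26h}\sqrt{\frac{\psi(h)}{V}}
\end{equation}
{\it for all $t\ge1$, with at most $Ch^{-8D}\psi(h)^{-8D-4}$ exceptions.}
\smallskip

The proof reduces to loop models on finite graphs. Take a directed graph with
$n$ vertices, each with two incoming and two outgoing edges. The edges have
positive lengths, and circles without vertices are allowed. At a vertex $v$,
the variable $\omega_v\in\{0,1\}$ selects one of the two pairings of incoming
with outgoing edges. Changing $\omega_v$ merges two loops or splits one. Give
$\omega$ the weight $y^{|\omega|}2^{k(\omega)}$ with $y>0$, and let $s$ assign
independent random signs to the loops. Define $M$ and $X$ as before.

\smallskip
{\bf Lemma.} {\it In this model, for every function $f(\omega)$ and real $h$,}
\begin{gather}
\label{gap}
\Var f\le36n^3\,\E\,\Var(f|s),\\
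\label{LY}
\ln\E e^{hM}\le\tfrac12h^2\,\E X,\qquad \E X^2\le3(\E X)^2 .
\end{gather}

{\it Proof}. Equation~(\ref{LY}) is a consequence of the Lee-Yang
theorem~\cite{Asano70,SF71}, which we check for these graphs. Attach a
fugacity to each half-edge carrying $s=-1$. A vertex with incoming legs $1,2$
and outgoing legs $3,4$ has the polynomial
\[
(1+z_1z_3)(1+z_2z_4)+y(1+z_1z_4)(1+z_2z_3).
\]
At a zero, the cross ratio of $z_1,z_2,-1/z_3,-1/z_4$ is negative, so the
first two points interlace with the last two on a circle. This is impossible
when all $|z_j|<1$. Asano contraction along the edges shows that $\E e^{hM}$
has only imaginary zeros. Newman's inequalities~\cite{Newman75} then give
$\ln\E e^{hM}\le h^2\E M^2/2$ and $\E M^4\le3(\E M^2)^2$. Since
$X=\E[M^2|\omega]$, Eq.~(\ref{LY}) follows.

For Eq.~(\ref{gap}) we reveal the vertices one at a time, keep a signed charge
balanced, and control the cost with a quadratic form. This strategy is
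borrowed from transport arguments in approximate counting~\cite{OpenAI26}.

Mark points $w',w''$ on the two incoming edges just before each vertex $w$. A
charge $q$ is a signed measure on the marks, and $b_w$ has unit charges at
$w'$ and $w''$. Let $x,z$ be distinct points, each lying just before a mark,
and let $\gamma_x,\gamma_z$ be their loops. Define
\[
N_w=b_w(\gamma_x),\qquad
Q_z(q)=\begin{cases}
q(\gamma_x)\,q(\gamma_z),&\gamma_x\ne\gamma_z,\\
2\,q(I)\,q(I'),&\gamma_x=\gamma_z,
\end{cases}
\]
where $I,I'$ are the two arcs between $x$ and $z$. Write $Q_z(q,q')$ for the
associated symmetric bilinear form. For fixed $q$,
\begin{equation}
\label{ward}
2^kN_w\ \text{and}\ 2^kQ_z(q,b_w)\ \text{do not depend on}\ \omega_w .
\end{equation}
Indeed, up to constant factors these are products of traces along the loops,
with $S^-$ inserted at $x$ (and at $z$) and $S^+$ inserted at the charges. The
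two pairings at $w$ act on $\mathbb C^2\otimes\mathbb C^2$ as the identity and
the swap. Their difference is twice the singlet projector, whose product with
$S^+\otimes1+1\otimes S^+$ vanishes.

Put $u_w=1$ if $\omega_w=1$, and $u_w=-y$ otherwise. By Eq.~(\ref{ward}), both
$u_wN_w$ and $u_wQ_z(q,b_w)$ have mean zero given the states of all other
vertices.

Number the vertices, and let $\F_v$ be generated by
$\omega_1,\dots,\omega_v$. Fix $v$, place $x$ just before $v'$, and let
$G=\Pr(v''\in\gamma_x|\F_v)$. Let $q_v$ have charge $1$ at $v''$ and $-G$ at
$v'$. Then $N_v=1+G+q_v(\gamma_x)$ and $\E[q_v(\gamma_x)|\F_v]=0$. For $w>v$
set
\[
q_w=q_{w-1}+c_wu_wb_w,
\]
with an $\F_{w-1}$-measurable $c_w$ chosen so that
$\E[q_w(\gamma_x)|\F_w]=0$.

Such a choice exists. Given $\F_{w-1}$, both $\E[q_{w-1}(\gamma_x)|\F_w]$ and
$\E[u_wN_w|\F_w]$ are centered functions of one binary variable. The first is
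thus a multiple of the second, unless $\E[N_w|\F_{w-1}]=0$. In that case $w$
and $x$ lie in different components of the graph left after fixing
$\omega_1,\dots,\omega_{w-1}$, because each component has an Euler circuit.
The components are independent, and $c_w=0$ works.

At the end $q_n(\gamma_x)=0$, which implies $Q_z(q_n)\le0$. Initially
$Q_z(q_v)\ge-2$. The cross terms at each step have mean zero, so
\[
\sum_{w>v}\E\big[c_w^2u_w^2\,Q_z(b_w)\,\big|\,\F_v\big]\le2 .
\]
All terms are nonnegative, and the $c_w$ do not depend on $z$. For a given
$w$, place $z$ first just before $w'$ and then just before $w''$. In each of
the cases $N_w=0,1,2$, the two values of $Q_z(b_w)$ add up to $N_w$. Since
$N_w^2\le2N_w$, we obtain
\begin{equation}
\label{cost}
\E[(c_wu_wN_w)^2|\F_v]\le8 .
\end{equation}

Now let $f_v=\E[f|\F_v]-\E[f|\F_{v-1}]$. It is a centered function of
$\omega_v$, and so is $\E[u_vN_v|\F_v]=u_v(1+G)$. For some
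$\F_{v-1}$-measurable $c_v$ we therefore have
\[
f_v=c_vu_v(1+G)=c_vu_vN_v+\sum_{w>v}c_vu_v\,c_wu_wN_w .
\]
There are at most $n$ terms. Each has the form $\Psi=\phi\,u_wN_w$ with $\phi$
independent of $\omega_w$. By Eq.~(\ref{cost}) and $|c_vu_v|\le|f_v|$, each
has $L^2$ norm at most $3\|f_v\|$. Consider
\[
\hat\Psi=\phi\,{\bf 1}[N_w>0]\,u_w\,s_x(s_{w'}+s_{w''}).
\]
It satisfies $\E[\hat\Psi|\omega]=\Psi$ and $|\hat\Psi|\le2|\Psi|$. It
vanishes unless the four spins at $w$ agree. In that case both pairings are
compatible with $s$, and $u_w$ is centered given $s$ and the other vertices.
The indicator does not depend on $\omega_w$, so $\E[\hat\Psi|s]=0$.

With ${\cal E}=\E\,\Var(f|s)$, it follows that
\[
|\E f\Psi|=|\E(f-\E[f|s])\hat\Psi|\le6\|f_v\|\sqrt{\cal E}.
\]
Thus $\|f_v\|^2=\E ff_v\le6n\|f_v\|\sqrt{\cal E}$. Summing
$\|f_v\|^2\le36n^2{\cal E}$ over $v$ proves Eq.~(\ref{gap}). \hfill$\square$

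\smallskip
{\it Proof of Theorem 1}.
Write $\psi=\psi(h)$ and set
\[
a=\frac{\sqrt\psi}{13h},\quad \epsilon=\frac{\psi}{C_0},\quad
R=\Big\lceil\frac{a^2}{\epsilon^3}\Big\rceil,\quad
n_0=\frac{C_1R^D}{\epsilon}.
\]
The constants $C_0\ge2$ and $C_1$ are fixed below, and we assume
$\epsilon V\ge1$. Call a time $t$ quiet if $e_t\le\epsilon V/(R^Dn_0^3)$.
Since $\sum_te_t\le KV$, the number of other times is at most
\[
KR^Dn_0^3/\epsilon\le Ch^{-8D}\psi^{-8D-4}.
\]
Suppose that Eq.~(\ref{main}) fails at a quiet time, that is,
\begin{equation}
\label{contra}
\langle|M|\rangle_t\le a\sqrt V .
\end{equation}

Draw $(\omega,s)$ from $\mu_t$. We call a random quantity negligible if, for
each $\alpha>0$, it is at most $C_\alpha\epsilon V$ with probability at least
$1-\alpha$. Here $C_\alpha$ depends only on $\alpha,d,K$, and not on $C_0$. By
Markov's inequality, a nonnegative quantity is negligible if its mean or its
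conditional mean is negligible. We proceed in four steps.

{\it Step 1: reduction to a finite graph}.
Let $\zeta$ be an independent Poisson process with rates
$J_{ij}/(2\epsilon)$, and let $W=\omega\cup\zeta$. Extend $\pi$ by the same
construction. Under $\pi$, the law of $\omega$ given $W$ is that of the Lemma
with $y=\epsilon$. The vertices are the points of $W$, and the world lines are
oriented upward on one sublattice and downward on the other. Define
\[
Z_W(h)=\sum_{\omega'\subset W}\epsilon^{|\omega'|}
\prod_{\gamma\ {\rm of}\ \omega'}2\cosh h\ell_\gamma .
\]
Inserting one gate multiplies the product by a factor in $[1/2,2]$. Adding a
point to $W$ therefore raises $\ln Z_W(h)$ by an amount in $[0,2\epsilon]$.

For such a functional $F=\ln Z_\zeta(h)$ of a Poisson process with total
intensity $\Lambda$, standard bounds~\cite{Wu00} give
$\Var F\le4\epsilon^2\Lambda$ and
$0\le\ln\E e^{F}-\E F\le2\epsilon(e^{2\epsilon}-1)\Lambda$.
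Here $\Lambda\le CV/\epsilon$ and $\epsilon V\ge1$, so
$|F-\ln\E Z_\zeta(h)|$ is negligible. So is $2\epsilon|\omega|$, by
Eq.~(\ref{reg}). The same holds at $h=0$. Averaging over $\zeta$ reproduces
the expansion of the partition function in gates, so
$\E Z_\zeta(h)/\E Z_\zeta(0)=e^{V\psi}$. Consequently
\begin{equation}
\label{s1}
V\psi\le\ln\frac{Z_W(h)}{Z_W(0)}+\text{negligible}.
\end{equation}

{\it Step 2: separation into blocks}.
Divide each of the $D$ periodic directions into intervals of length between
$R$ and $2R$, and shift the division uniformly at random. A direction with
period less than $2R$ is left uncut. This defines blocks $B$ of volume
$|B|\le(2R)^D$. The walls consist of the cutting time slices, together with
the world lines of all sites that have a neighbor in another spatial cell. Let
$\Gamma$ be the set of loops that meet a wall.

Let $g_\gamma$ count the passages of $\gamma$ through gates, and let
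$r_\gamma=\ell_\gamma+g_\gamma$. We claim that
$\sum_{\gamma\in\Gamma}r_\gamma$ is negligible.

If $g_\gamma>2\ell_\gamma/\epsilon$, more than half of the $g_\gamma$
world-line segments of $\gamma$ are shorter than $\epsilon$. By
Eq.~(\ref{reg}), the mean number of such segments in the whole system is at
most $C\epsilon V$. These loops thus contribute a negligible amount.

Every other loop has $r_\gamma\le3\ell_\gamma/\epsilon$, and it meets a wall
with probability at most $Cr_\gamma/R$. Given $\omega$, these loops contribute
at most $CX/(\epsilon^2R)\le C\epsilon X/a^2$ on average. This is negligible
by Eqs.~(\ref{khin}) and (\ref{contra}), and the claim follows.

Let $U$ be the set of points of $W$ visited by $\Gamma$. The number
$|U\cap\omega|$ is negligible by the claim. So is
$\epsilon|U\setminus\omega|$, because $\zeta$ is independent of $\Gamma$.
Denote by $\F$ the following data: the blocks, $W$, $U$, and the restriction
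$\omega_U$. Every configuration in $W$ that agrees with $\omega$ on $U$ has
the same $\Gamma$ and $U$. Conditioning on $\F$ therefore only fixes the
vertices in $U$. The rest of the graph avoids the walls, so under $\pi$ it
splits into independent models $\pi_B$ of the type in the Lemma, one for each
block. Their variables are written $\omega_B,s_B,M_B,X_B$.

Under the weights defining $Z_W(h)$, the conditional odds of a gate lie in
$[\epsilon/2,2\epsilon]$ for every $h$. The probability of $\omega_U$ at zero
field thus exceeds that at field $h$ by a factor of at most
$4^{|U\cap\omega|}e^{2\epsilon|U\setminus\omega|}$. The loops of $\Gamma$
contribute at most $h\sum_{\gamma\in\Gamma}\ell_\gamma$ to the logarithm in
Eq.~(\ref{s1}). We conclude that
\begin{equation}
\label{s2}
V\psi\le\sum_B\ln\E_{\pi_B}e^{hM_B}+\text{negligible}.
\end{equation}

{\it Step 3: most blocks are near equilibrium}.
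Let $\mu_B$ be the actual law of $(\omega_B,s_B)$ given $\F$, and let
\[
e_B=\E_{\mu_B}\KL\big(\mu_B(\omega_B|s_B)\,\|\,\pi_B(\omega_B|s_B)\big).
\]
By the chain rule, conditioning both measures in Eq.~(\ref{prod}) also on $\F$
cannot increase the mean relative entropy. Given $s$ and $\F$, the measure
$\pi$ is a product over blocks, so the relative entropy is at least the sum of
those of the block marginals. By convexity, each term can only decrease when
the spins other than $s_B$ are averaged out. Hence
\begin{equation}
\label{s3}
\E\sum_Be_B\le e_t .
\end{equation}

The loop signs are uniform under both $\mu_B$ and $\pi_B$. The density of
$\mu_B$ with respect to $\pi_B$ is therefore a function $f^2$ of $\omega_B$
alone, with $f\ge0$. Relative entropy dominates the squared Hellinger
distance, so
\[
e_B\ge\E_{\pi_B}\Big(f-\sqrt{\E_{\pi_B}[f^2|s_B]}\Big)^2
\ge\E_{\pi_B}\Var(f|s_B).
\]
If the block has $n$ vertices, Eq.~(\ref{gap}) bounds the total variation
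distance by
\begin{equation}
\label{tv}
\|\mu_B-\pi_B\|_{\rm TV}^2\le\|f-1\|^2\le2\Var f\le72n^3e_B .
\end{equation}

Call $B$ good if $n\le n_0$ and $\|\mu_B-\pi_B\|_{\rm TV}\le1/12$. By
Eq.~(\ref{reg}), the number of points of $W$ in a block has mean at most
$CR^D/\epsilon$ and variance at most $C(R^D/\epsilon+R^{2D})$. For large
$C_1$, Chebyshev's inequality shows that it exceeds $n_0$ with probability at
most $C\epsilon$. By Eqs.~(\ref{s3}) and (\ref{tv}), the remaining bad blocks
have mean total volume at most $CR^Dn_0^3e_t\le C\epsilon V$. The total volume
of the bad blocks is therefore negligible.

{\it Step 4: comparison with the measured order}.
Put $m_B=\E_{\pi_B}X_B$ and $Y=\sum_{B\ \rm good}m_B$. In Eq.~(\ref{s2}), a
bad block contributes at most $h|B|$. A good block contributes at most
$h^2m_B/2$, by Eq.~(\ref{LY}). With probability at least $1/2$ we thus have
$V\psi\le h^2Y/2+C_2\epsilon V$, where $C_2\ge1$ does not depend on $C_0$.
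Choosing $C_0=2C_2$ gives
\begin{equation}
\label{s4}
\Pr(Y\ge V\psi/h^2)\ge1/2 .
\end{equation}

Let $T_B=\min(X_B,3m_B)$. For $m_B>0$ we have $T_B\ge X_B-X_B^2/(12m_B)$, so
Eq.~(\ref{LY}) gives $\E_{\pi_B}T_B\ge3m_B/4$. For a good block it follows
that $\E_{\mu_B}T_B\ge m_B/2$. The sum of the $T_B$ over the good blocks is at
most $X$ and at most $3Y$. Hence
\[
\E[\sqrt X\,|\,\F]\ge\frac{Y/2}{\sqrt{3Y}}=\sqrt{Y/12}.
\]
Together with Eqs.~(\ref{khin}) and (\ref{s4}), this yields
$\langle|M|\rangle_t\ge\sqrt{V\psi}/(12h)>a\sqrt V$, contradicting
Eq.~(\ref{contra}). \hfill$\square$

\smallskip
Theorem 1 turns a static equation of state into a growth law. As
$L,\beta\to\infty$ with periodic couplings, $\psi(h)$ tends to the
ground-state energy gain $\psi_\infty(h)$. Suppose that
$\psi_\infty(h)\ge ch^p$ for small $h$, with $c>0$ and $1\le p<2$. Given a
large time $T$, choose $h$ so that the bound on the number of exceptions is
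about $T/10$. For all sufficiently large $L$ and $\beta$, at least $80\%$ of
the sweeps $t\le T$ then satisfy
\begin{equation}
\label{power}
\langle|\bar m_{\rm N}|\rangle_t\ge c'\,\frac{T^{\theta}}{\sqrt V},\qquad
\theta=\frac{2-p}{16D+(16D+8)p},
\end{equation}
where $c'>0$ is independent of $T$, $L$ and $\beta$. At these sweeps the
staggered susceptibility $V\langle\bar m_{\rm N}^2\rangle_t$ is at least
$c'^2T^{2\theta}$.

In the N\'eel phase $p=1$, which gives $\theta=1/104$ on the square lattice.
For $\delta=0$ the required ground-state order has recently been
established~\cite{Chadha26}. At the N\'eel-dimer point, the three-dimensional
Heisenberg universality class gives $p=6/(5-\eta)\approx1.21$, with
$\eta\approx0.0375$~\cite{Campostrini02}. With this static input,
Eq.~(\ref{power}) holds at $\delta_{\rm c}$ with $\theta\approx0.007$.

Theorem 1 also excludes a false plateau, with no static input at all. Suppose
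that $\limsup_{L,\beta\to\infty}\sqrt V\langle|\bar m_{\rm N}|\rangle_t\le A$
for infinitely many $t$. For any fixed $h$ with $\psi_\infty(h)>0$, these
times outnumber the exceptions. Hence $\psi_\infty(h)\le(26Ah)^2$ for all
$h\le1$, and the ground state has no N\'eel order and a finite staggered
susceptibility.

We next ask whether relaxation can always be as fast as Eq.~(\ref{se})
suggests. Compare runs at couplings $\delta$ and $\delta'$ with a common
initial distribution. A trajectory is a fixed function of the initial state,
the random signs and the proposed gates. Only the law of the proposals depends
on the coupling.

For Poisson processes of constant rates with means $\lambda,\lambda'$, the
likelihood ratio has second moment $\exp[(\lambda-\lambda')^2/\lambda']$. In
discrete imaginary time, with proposal probabilities $\lambda,\lambda'$, each
plaquette contributes a factor
$1+(\lambda-\lambda')^2/[\lambda'(1-\lambda')]$. Suppose that the rates depend
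smoothly on $\delta$ and stay in a compact subset of the interior of their
range. The Schwarz inequality then gives, for any event ${\cal A}$ determined
by the first $t$ sweeps,
\begin{equation}
\label{speed}
{\Pr}_\delta({\cal A})^2\le{\Pr}_{\delta'}({\cal A})\,
\exp[CtV(\delta-\delta')^2].
\end{equation}
A similar change of measure underlies the bound of Chayes {\it et al.} for
disordered systems~\cite{CCFS}. The correlation
$\langle s_i(0)s_j(0)\rangle_t$ is the probability that two points lie on one
loop, so Eq.~(\ref{speed}) applies to it directly.

We use an example whose static behavior is rigorously known. Take a dimerized
Heisenberg ring of $L$ sites in the checkerboard decomposition, with $L/2$
Trotter steps. The plaquette operators are $1+2yP$, where $P$ is the singlet
projector and $y=e^{\pm\delta}$ on alternate bonds. Gates are proposed with
probability $y/(1+y)$. At $\delta=0$ this is the critical F model, on which
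the loop algorithm was first tested~\cite{Evertz93}. Let $G_t(\delta)$ be the
largest value of $\langle s_i(0)s_j(0)\rangle_t$ over pairs at distance at
least $L/10$, and let $G_{\rm eq}(\delta)$ be its equilibrium counterpart.

\smallskip
{\bf Theorem 2.} {\it Fix $0<\kappa<1$ and let $\delta_L=L^{-(3-\kappa)/2}$.
For all large $L$, every initial distribution common to the two runs, and every
$1\le t\le L^{1-\kappa}$,}
\begin{equation}
\label{nogo}
\frac{G_t(0)}{G_{\rm eq}(0)}\le e^{-L^{\kappa/5}}\quad\text{or}\quad
\frac{G_t(\delta_L)}{G_{\rm eq}(\delta_L)}\ge e^{L^{\kappa/5}} .
\end{equation}

{\it Proof}. The loops are the interfaces of the square-lattice random-cluster
model with cluster weight $4$ and edge weight $2e^\delta$~\cite{BKW}. On the
torus the two weights agree up to a topological factor between $1$ and $4$. We
use two known facts about this model.

(i) At $\delta=0$, rectangles of any fixed shape are crossed by primal paths,
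and by dual paths, with probability bounded below. The bound is uniform in the
size and in boundary conditions at a comparable distance~\cite{DST17}.

(ii) For $\delta>0$, dual connections over a distance $r$ decay as
$e^{-cr/\xi}$, uniformly in boundary conditions at a comparable distance. This
is the coarse-graining estimate behind Theorem 1.3 of Ref.~\cite{DM22}.
Moreover $\xi=\delta^{-2/3+o(1)}$, by Theorem 1.1 of Ref.~\cite{Chen26}.

By (i), with probability bounded below, a box of side $L/10$ is surrounded by
a dual circuit and then by a primal circuit, within a box of side $L/2$. A
loop separates the two circuits, and it crosses the slice $\tau=0$ on both
sides of the inner box. Summing over pairs gives $G_{\rm eq}(0)\ge cL^{-2}$.

Every long loop is bordered by a long dual path. At $\delta_L$ we have
$\xi=L^{1-\kappa/3+o(1)}$, so (ii) gives
$G_{\rm eq}(\delta_L)\le\exp(-L^{\kappa/4})$.

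Finally $tL^2\delta_L^2\le1$, so Eq.~(\ref{speed}) gives
$G_t(0)^2\le CG_t(\delta_L)$. If both inequalities in Eq.~(\ref{nogo}) failed,
we would have $c^2L^{-4}\le C\exp(3L^{\kappa/5}-L^{\kappa/4})$. This is false
for large $L$. \hfill$\square$

\smallskip
The critical and off-critical scaling forms of Refs.~\cite{NT,NT20} would
equilibrate both runs in $O((\ln L)^{1/\sigma})$ sweeps. By Theorem 2, they
cannot both hold in this model for any $\sigma>0$.

The same argument applies, with $\beta=L$, wherever critical correlations
decay as a power and those on the disordered side decay exponentially beyond
$\xi\sim|\delta-\delta_{\rm c}|^{-\nu}$. At least one of the two runs then
needs $L^{2/\nu-D-o(1)}$ sweeps. This is a nonequilibrium counterpart of the
Li-Sokal bound~\cite{LiSokal}. For the continuous-time chain, the
field-theoretical value $\nu=2/3$~\cite{CF79} again gives $L^{1-o(1)}$.

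\smallskip
\par
{\it Summary and discussion}.
We have derived a size-independent growth law for the continuous-time loop
algorithm started from isolated dimers. If the measured order is much smaller
than the equilibrium response allows, a sweep must lower the relative entropy
by an extensive amount. This can happen only a bounded number of times. The
order therefore grows at least as a power of time whenever the equilibrium
response diverges as a power of the field, and a permanent plateau implies a
disordered ground state. Theorem 1 needs no translation invariance, so it also
holds sample by sample in random and bond-diluted magnets.

We have also shown that stretched-exponential scaling does not follow from the
use of cluster updates alone. Under standard static scaling it can hold
uniformly near a transition only if $\nu\ge2/D$. It fails unconditionally in
the discrete-time chain.

These results have limits. Theorem 1 concerns the N\'eel order averaged over
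imaginary time, whereas Ref.~\cite{NT} measured it on one time slice. The
exponent $\theta$ is small and is not an estimate of the true growth rate.
Theorem 2 does not say which of the two runs fails. For the square-lattice
N\'eel-dimer transition, $\nu\approx0.711$~\cite{Campostrini02} lies slightly
above $2/3$, so Eq.~(\ref{speed}) does not exclude Eq.~(\ref{se}). Whether the
stretched exponential is the asymptotic law at that transition remains open.

\end{document}
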